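\documentclass[11pt,reqno]{amsart}
\usepackage{graphicx,amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}
\DeclareRobustCommand{\cev}[1]{\reflectbox{\ensuremath{\vec{\reflectbox{\ensuremath{#1}}}}}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[Reentrance in asymmetric ballistic annihilation]{Fixation and reentrance in asymmetric ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three-velocity ballistic annihilation, particles on the line move left, move right or stay put, and are destroyed when they meet. Junge and Lyu gave a sufficient condition for all stationary particles to perish. They conjectured that it is also necessary and that it determines a single critical density. We prove the first half of this conjecture and disprove the second: raising the density of stationary particles can take them from survival to extinction. This happens for any two unequal speeds with suitable spacings, and for a wide class of spacings, exponential included, once the ratio of the speeds is large. In the symmetric case we show that a critical density exists for every spacing law, even with triple collisions. We also prove that the universal bounds of Junge and Lyu are optimal for atomless spacings, and we raise their constant $1/5$ for general spacings to $0.236$.
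\end{abstract}

\maketitle

\section{Introduction}

\emph{Ballistic annihilation} (BA) is a model of reacting particles that travel in straight lines. The initial positions have independent spacings with a law $\mu$ on $(0,\infty)$, the velocities are independent and identically distributed, and particles that meet are all removed. Elskens and Frisch \cite{EF} studied the case of two velocities. With three velocities, a change of frame and of time scale reduces the velocity law to
\[
b\,\delta_{-v}+p\,\delta_0+a\,\delta_1,\qquad a=\lambda(1-p),\quad b=(1-\lambda)(1-p),
\]
where $p,\lambda\in(0,1)$ and $v>0$. The three types are called \emph{left particles}, \emph{blockades} and \emph{right particles}. If $\mu$ has atoms, three particles may meet at once, and then all three are removed.

Let $\cev\tau\in(0,\infty]$ be the first time that the origin is reached when only the particles in $(0,\infty)$ are present. Define $\vec\tau$ in the same way from $(-\infty,0)$. Put $\cev q=\P(\cev\tau<\infty)$ and $\vec q=\P(\vec\tau<\infty)$. A blockade survives forever with probability
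\[
\theta=\theta(p,\lambda,v)=(1-\vec q)(1-\cev q).
\]
The system \emph{fixates} if $\theta>0$ and \emph{fluctuates} if $\theta=0$. Since $\theta$ is not evidently monotone in $p$, there are two critical values,
\[
p_c^-(\lambda,v)=\inf\{p:\theta>0\},\qquad p_c^+(\lambda,v)=\sup\{p:\theta=0\}.
\]

For the \emph{symmetric case} $\lambda=1/2$, $v=1$, physicists predicted a transition at $1/4$ \cite{DRFP,KRL}. Haslegrave, Sidoravicius, and Tournier \cite{HST} proved this for atomless $\mu$, combining the preprints \cite{Has,ST}. For the unit spacings considered by Burdinski, Gupta, and Junge \cite{BGJ}, they obtained $0.2354<p_c^-\le p_c^+<0.2406$, and the existence of a critical value was left open. Later work computed critical values for symmetric coalescing and clustered variants \cite{CBA,JORR,FCBA}.

Junge and Lyu \cite{JL} treated general $\lambda$ and $v$. Let $\vec\alpha$, $\cev\alpha$ and $\hat\alpha$ be the probabilities of $\{\vec\tau\le\cev\tau\}$, $\{\cev\tau\le\vec\tau\}$ and $\{\vec\tau=\cev\tau\}$ given that both times are finite. They proved that the system fluctuates when $p$ is at most\footnote{The second fraction is the mirror image of the first. Its denominator has this form in the proof of \cite[Theorem 2]{JL}. In the arXiv statement of \cite[Theorem 1]{JL} the last two arrows are interchanged.}
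\begin{equation}\label{eq:F}
F(p,\lambda,v)=\max\left\{\frac{\lambda(2+\hat\alpha)-\vec\alpha}{\lambda(2+\hat\alpha)+1+\cev\alpha-\vec\alpha},\ \frac{(1-\lambda)(2+\hat\alpha)-\cev\alpha}{(1-\lambda)(2+\hat\alpha)+1+\vec\alpha-\cev\alpha}\right\}.
\end{equation}
They conjectured that it fixates otherwise, and that the equation $p=F(p,\lambda,v)$ has a unique solution, which would then be the critical value. They also proved that $p_c^-\ge1/5$ for every $\mu$, and that $p_*(\lambda)\le p_c^-\le p_c^+\le p^*(\lambda)$ for atomless $\mu$, where
\[
p_*(\lambda)=\max\left\{\frac{1-2\lambda}{2-2\lambda},\frac14,\frac{2\lambda-1}{2\lambda}\right\},\qquad p^*(\lambda)=\max\left\{\frac{1-\lambda}{2-\lambda},\frac{\lambda}{1+\lambda}\right\}.
\]
We know of no later progress on the conjecture or on these bounds.

\subsection{Statements of results}

We write $\ell$ for a random variable with law $\mu$, and set
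\[
\vec r=\P(\vec\tau<\cev\tau<\infty),\qquad \cev r=\P(\cev\tau<\vec\tau<\infty),\qquad \hat r=\P(\vec\tau=\cev\tau<\infty).
\]
We begin by confirming the first half of the conjecture.

\begin{theorem}\label{thm:criterion}
For all $\mu,p,\lambda$ and $v$, we have $\theta>0$ if and only if $p>F(p,\lambda,v)$. Moreover,
\begin{equation}\label{eq:curve}
p\big((1+\vec q)(1+\cev q)+\hat r\big)\le1,
\end{equation}
with equality whenever $\theta>0$.
\end{theorem}

Our main result is that the second half is false. The transition can be \emph{reentrant}: as $p$ grows, the system fixates, then fluctuates, and then fixates again.

\begin{theorem}\label{thm:reentrant}
Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The speed $v\ne1$ is arbitrary, and $\mu$ is a suitable law, depending on $v$, with a density and bounded support.
\item The law $\mu$ is any atomless law with $\E[\ell+\ell^{-1/2}]<\infty$, and $\max\{v,1/v\}$ exceeds a constant depending on $\mu$.
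\end{enumerate}
Then there are $p_1<p_2$ and a nonempty open interval of $\lambda$ on which
\[
\theta(p_1,\lambda,v)>0\qquad\text{and}\qquad\theta(p_2,\lambda,v)=0 .
\]
For these $\lambda$ we have $p_c^-(\lambda,v)<p_c^+(\lambda,v)$, and $p=F(p,\lambda,v)$ has at least three solutions.
\end{theorem}

Part (ii) includes Poisson initial positions. Symmetry rules out reentrance, whether or not there are triple collisions. In particular, the model of \cite{BGJ} has a critical value.

\begin{theorem}\label{thm:symmetric}
Let $\lambda=1/2$ and $v=1$. For every $\mu$, the equation $p(4+\hat r(p))=1$ has a unique solution $p_c\in(0,1)$, and $\theta>0$ if and only if $p>p_c$.
\end{theorem}

Finally, we determine which $(p,\lambda)$ fixate for some speed and which fixate for all speeds.

\begin{theorem}\label{thm:bounds}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\mu$ be atomless. Then $\theta(p,\lambda,v)>0$ for some $v$ if and only if $p>p_*(\lambda)$, and for all $v$ if and only if $p\ge p^*(\lambda)$. Hence
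\[
\inf_v p_c^-(\lambda,v)=p_*(\lambda),\qquad \sup_v p_c^+(\lambda,v)=p^*(\lambda).
\]
\item For all $\mu$, $\lambda$ and $v$, we have $\theta=0$ whenever $p\le0.236$.
\end{enumerate}
\end{theorem}

By the upper bound of \cite{HST} for unit spacings, the constant in (ii) cannot be raised to $0.2406$. We do not determine its best value. We also do not know whether $p_c^-=p_c^+$ for all $\lambda$ when $v=1$, or whether exponential spacings are reentrant for every $v\neq1$. The constant in Theorem~\ref{thm:reentrant}(ii) is not explicit.

\subsection{Notation}

The particle $\bullet_i$ starts at $x_i$, with $x_0=0$. Let $\cev A$ be the index of the particle that reaches the origin at time $\cev\tau$, so that $v\cev\tau=x_{\cev A}$. Similarly $\vec\tau=|x_{-\vec A}|$.

A \emph{weight} is a measurable $w:(0,\infty)\to[0,1]$ with mean $\varphi=\E w(\ell)>0$. Let $\cev W=\prod_{i=1}^{\cev A}w(x_i-x_{i-1})$ if $\cev\tau<\infty$, and $\cev W=0$ otherwise. Define $\vec W$ by reflection. Put
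\[
f=\E\vec W,\qquad g=\E\cev W,\qquad \vec r_w=\E[\vec W\cev W;\vec\tau<\cev\tau],
\]
and define $\cev r_w$ and $\hat r_w$ likewise. Then $a\varphi\le f\le\varphi$, $b\varphi\le g\le\varphi$ and $\vec r_w+\cev r_w+\hat r_w=fg$. A central role is played by
\[
\eta_w=\frac{1-p(1+f)(1+g)-p\hat r_w}{f+g}.
\]
For $w\equiv1$ we have $f=\vec q$ and $g=\cev q$, and we drop the subscript $w$.

\subsection{Overview of proofs}

Everything starts from Lemma~\ref{lem:identities}. Its proof uses the decomposition according to the first particle from \cite{Has,HST}, in the form given in \cite{HT}. When the system is symmetric and $\mu$ is atomless, the lemma gives the generating function equation of \cite[Theorem 2]{HST}. For $w\equiv1$ it is closely related to \cite[Lemma 4]{JL}. The new point is that, without any symmetry, the weighted identities factorize in a way that shows $\eta\ge0$. This sign gives Theorem~\ref{thm:criterion}. It also yields continuity of $\vec q$ and $\cev q$ in all regimes when $\mu$ is atomless.

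The picture behind Theorem~\ref{thm:reentrant} is that the fixation region in the $(\lambda,p)$-plane ends in a cusp at $p=1/4$. If the cusp is tilted, a vertical line can enter the region, leave it, and enter it again. For part (i) we choose spacings on widely separated scales. The identities then become a differential equation with a conserved quantity, which gives both the width of the cusp and its tilt. For part (ii) we take a scaling limit as $v\to\infty$. The same limit arises from a two-type system in which blockades die spontaneously. That system is monotone, and this supplies the comparison that BA lacks.

The role of $\hat r$ in the symmetric case was identified in \cite{ST,HST}. To prove Theorem~\ref{thm:symmetric} we show that $\hat r$ is Lipschitz in $p$, by a cyclic shift argument in the tradition of \cite{DM}.

\subsection{Organization}

Section~\ref{sec:identities} contains the identities, Theorem~\ref{thm:criterion} and the continuity results. Sections~\ref{sec:scales} and~\ref{sec:fast} prove the two parts of Theorem~\ref{thm:reentrant}. Section~\ref{sec:bounds} proves Theorems~\ref{thm:symmetric} and~\ref{thm:bounds}, and depends only on Section~\ref{sec:identities}.

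\section{The arrival identities and proof of Theorem \ref{thm:criterion}}\label{sec:identities}

\begin{lemma}\label{lem:identities}
For every weight $w$,
\begin{align}
a&=f(p+\eta_w)+p(\vec r_w+\hat r_w),\label{eq:a}\\
b&=g(p+\eta_w)+p(\cev r_w+\hat r_w),\label{eq:b}\\
\varphi^{-1}-1&=\eta_w(1-f)(1-g).\label{eq:phi}
\end{align}
In particular, $\eta\ge0$ and $\eta\theta=0$.
\end{lemma}

\begin{proof}
Particles cannot pass one another. Hence a left particle is unaffected by everything that starts to its right, and symmetrically for right particles. Also, the particles between two given ones are shielded from the outside for as long as those two are alive.

Consider a finite string of consecutive particles evolving in isolation. Call it a \emph{left word} if its last particle moves left and is the only survivor. Define \emph{right words} by reflection. Call it an \emph{arch} if its first particle moves right, its last moves left, and these two annihilate in a double collision. Then $\cev A=n$ exactly when $\bullet_1,\dots,\bullet_n$ is a left word.

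The \emph{mass} of a class of strings is the sum over $n$ of the expectation of $\prod_{i=2}^nw(x_i-x_{i-1})$ on the event that $\bullet_1,\dots,\bullet_n$ is in the class. Left words have mass $g/\varphi$, or $g$ if the preceding spacing is counted. Let $d$ be the mass of arches.

According to the type and the fate of its first particle, a left word has exactly one of the following forms. Conversely, every string of one of these forms is a left word.
\begin{itemize}
\item A single left particle. The mass is $b$.
\item A blockade, a left word whose survivor destroys it, and another left word. The mass is $pg^2$.
\item An arch followed by a left word. The mass is $dg$.
\item A right word, a blockade and a left word, where the right particle reaches the blockade strictly first. The mass is $p\vec r_w$.
\item A right word, a blockade and a left word that end in a triple collision, followed by a left word. The mass is $p\hat r_wg$.
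\end{itemize}
Therefore
\begin{equation}\label{eq:words}
g/\varphi=b+pg^2+dg+p\vec r_w+p\hat r_wg .
\end{equation}

Next put a right particle in front of a left word. These strings have mass $ag$. The new particle changes nothing before its own collision. If that is a double collision with a left particle, then this left particle is the survivor of the word, and the string is an arch. Otherwise the new particle hits a blockade. In the original word this blockade is destroyed from the right, no earlier, by a particle other than the last one. So the string consists of a right word, a blockade, a left word that reaches the blockade no earlier than the right word does, and a further left word. Conversely, deleting the first particle from a string of either kind leaves a left word. Thus $ag=d+p(\vec r_w+\hat r_w)g$.

Put $X=a-p(\vec r_w+\hat r_w)$ and $Y=b-p(\cev r_w+\hat r_w)$. We have shown that $d=gX$, and the mirror argument gives $d=fY$. Since
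\[
X+Y=1-p-pfg-p\hat r_w=(f+g)(p+\eta_w),
\]
we get $X=f(p+\eta_w)$ and $Y=g(p+\eta_w)$. These are \eqref{eq:a} and \eqref{eq:b}. Substituting $d=gX$ and $p\vec r_w=a-X-p\hat r_w$ in \eqref{eq:words} gives
\begin{equation}\label{eq:Psi}
(\varphi^{-1}-1)g=(1-g)\Psi,\qquad\text{where}\quad \Psi:=1-(p+X)(1+g)-p\hat r_w .
\end{equation}
Moreover,
\begin{equation}\label{eq:Psi2}
\Psi=\eta_w(f+g)-\eta_wf(1+g)=\eta_w\,g(1-f),
\end{equation}
which proves \eqref{eq:phi}.

For the constant weight $w\equiv t<1$, equation \eqref{eq:phi} forces $\eta_w>0$. Letting $t\uparrow1$ gives $\eta\ge0$. Taking $w\equiv1$ in \eqref{eq:phi} gives $\eta\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The statement about \eqref{eq:curve} is the last sentence of the lemma. Since $\vec\alpha+\cev\alpha=1+\hat\alpha$, the difference between $p$ and the first fraction in \eqref{eq:F} has the sign of
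\[
D=(1+\cev\alpha)(p-a)+\vec\alpha\, b .
\]
By Lemma~\ref{lem:identities}, $a=\vec q(p+\eta+p\vec\alpha\cev q)$ and $b=\cev q(p+\eta+p\cev\alpha\vec q)$. Substitution yields
\begin{equation}\label{eq:D}
D=p(1-\vec q)(1+\cev\alpha+\vec\alpha\cev q)-\eta\big(\vec q(1+\cev\alpha)-\vec\alpha\cev q\big).
\end{equation}
If $\theta>0$, then $\eta=0$ and $D>0$. The same holds for the second fraction, so $p>F$. If $\theta=0$, we may assume by reflection that $\vec q=1$. Then $D=-\eta(1+\cev\alpha-\vec\alpha\cev q)\le0$, so $p\le F$.
\end{proof}

Note that $\vec r,\cev r>0$. Indeed, $n$ blockades followed by $n+1$ left particles form a left word, so $\cev\tau$ takes arbitrarily large finite values, and so does $\vec\tau$. Hence \eqref{eq:a} and \eqref{eq:b} give
\begin{equation}\label{eq:easy}
a\le p\ \Longrightarrow\ \vec q<1,\qquad\qquad b\le p\ \Longrightarrow\ \cev q<1 .
\end{equation}

From here until Section~\ref{sec:bounds}, all spacing laws are atomless, so $\hat r_w=0$. If $\theta>0$, then $\eta=0$ and $b=p\cev q+p\cev r\le p\cev q(1+\vec q)=\cev q/(1+\cev q)$. Together with \eqref{eq:curve} and reflection, this recovers the bounds of \cite{JL} in the form
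\begin{equation}\label{eq:necessary}
\theta>0\ \Longrightarrow\ p>1/4,\quad a<1/2,\quad b<1/2 .
\end{equation}

Write $z_w=(f,g,\vec r_w,\cev r_w)$ and $z=(\vec q,\cev q,\vec r,\cev r)$. The next proposition says that convergence of weighted quantities is enough for convergence of $z$.

\begin{prop}\label{prop:limit}
Consider systems with parameters $(\mu_n,p_n,\lambda_n,v_n)$, where $(p_n,\lambda_n)\to(p,\lambda)\in(0,1)^2$. Let $t_k\uparrow1$ with $t_k<1$, and let $w_{n,1}\le w_{n,2}\le\cdots$ be weights such that $w_{n,k}$ has mean $t_k$ under $\mu_n$. Suppose that $z_{w_{n,k}}\to z^{(k)}$ as $n\to\infty$, for each $k$. Then the vector $z$ of the $n$th system converges to $z^*=\lim_kz^{(k)}$.
\end{prop}

\begin{proof}
Call $(f,g,r,r')\in(0,1]^2\times[0,1]^2$ \emph{admissible} if $r+r'=fg$ and the number $\eta=(1-p(1+f)(1+g))/(f+g)$ satisfies
\[
\eta\ge0,\qquad\eta(1-f)(1-g)=0,\qquad a=f(p+\eta)+pr,\qquad b=g(p+\eta)+pr' .
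\]
By Lemma~\ref{lem:identities}, $z^*$ is admissible, and so is every limit point $z'$ of the vectors $z$. Also $z'\ge z^*$ coordinatewise. It suffices to show that the first two coordinates agree, since the last two are then ordered and have the same sum.

If $\eta=0$ at $z^*$, this follows from $\eta\ge0$ at $z'$. Otherwise we may assume that $f=1$ at $z^*$, and hence at $z'$. At both points we then have $2p(1+g)\le1$ and
\[
b-pr'=\frac g{1+g}-pg .
\]
The right side is strictly increasing on $\{g\in[0,1]:2p(1+g)\le1\}$. The left side is no larger at $z'$ than at $z^*$. So the values of $g$ agree.
\end{proof}

\begin{prop}\label{prop:continuity}
Fix an atomless $\mu$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The quantities $z$, $\eta$, $\theta$ and $F$ are continuous in $(p,\lambda,v)$.
\item For fixed $p$ and $\lambda$, we have $\vec r\to0$ as $v\to\infty$.
\item Let $p>1/4$. A connected set of pairs $(\lambda,v)$ that contains a point with $\vec q<1$ and a point with $\cev q<1$ contains a point with $\theta>0$.
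\end{enumerate}
\end{prop}

\begin{proof}
For $w\equiv t<1$, the coordinates of $z_w$ are power series in $t$. Their coefficients are probabilities of events that involve finitely many particles, so they are polynomials in $p$ and $\lambda$. Such an event changes with $v$ only when three straight trajectories are concurrent, counting the origin as a trajectory. At a given $v$ this has probability zero. So $z_w$ is continuous, and Proposition~\ref{prop:limit} gives (i).

The coefficients of $\vec r_w$ tend to $0$ as $v\to\infty$. Every sequence $v_n\to\infty$ has a subsequence along which $z_w$ converges for all rational $t<1$, and the same proposition gives (ii).

For (iii), the sets $\{\vec q<1\}$ and $\{\cev q<1\}$ are open by (i), and they cover the parameter set by \eqref{eq:curve}. Hence they intersect.
\end{proof}

Say that $(\mu,v)$ is \emph{reentrant} if there are $\lambda$ and $p_1<p_2$ with
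\begin{equation}\label{eq:reentrant}
\theta(p_1,\lambda,v)>0\qquad\text{and}\qquad\eta(p_2,\lambda,v)>0 .
\end{equation}
This implies the conclusions of Theorem~\ref{thm:reentrant}. Both inequalities persist on an open interval of $\lambda$, and the second gives $\theta(p_2,\lambda,v)=0$. The continuous function $p-F$ is nonpositive at $1/4$ and positive at $p_1$. It is negative at $p_2$ by \eqref{eq:D}, and positive on $[1/2,1)$ by \eqref{eq:easy}. So it has at least three zeros.

\section{Separated scales and proof of Theorem \ref{thm:reentrant}(i)}\label{sec:scales}

Let $\delta\in(0,1/3)$ and $M>1$, and let $U$ be uniform on $(0,1)$. Let $\mu_M$ be the law of
\[
\ell=\begin{cases}U,&U\le\delta,\\ M^U,&U>\delta .\end{cases}
\]
We call $U$ the \emph{level} of the spacing. For $t\in[\delta,1)$ let $w_t$ be the indicator that the level is at most $t$. This weight has mean $t$. The vector $z_{w_\delta}=(f_\delta,g_\delta,\vec r_\delta,\cev r_\delta)$ does not depend on $M$. For $f,g>0$ define
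\[
k=\frac{1-p}p,\qquad \rho=\frac{f-g}{f+g},\qquad Z=\Big(\frac{f+g}2\Big)^2,\qquad I(f,g)=k\int_0^\rho\frac{u^2\,du}{1-u^2}-Z\rho^3 .
\]

\begin{lemma}\label{lem:conserved}
Fix $\delta,p,\lambda$ and $v$. Every limit point $(f,g)$ of $(\vec q,\cev q)$ as $M\to\infty$ satisfies $I(f,g)=I(f_\delta,g_\delta)$.
\end{lemma}

We first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm:reentrant}\textup{(i)}]
We work in the box $p\in[1/4,1/3]$, $\lambda\in[1/3,2/3]$. Let $\rho_\delta$ be the value of $\rho$ at $(f_\delta,g_\delta)$. In the notation of Lemma~\ref{lem:identities}, $\rho_\delta=(X-Y)/(X+Y)$ with $0<X+Y\le1$, and $X-Y=(1-p)\Phi$, where
\[
\Phi(p,\lambda)=2\lambda-1-\frac p{1-p}\,(\vec r_\delta-\cev r_\delta).
\]
Given that they have level at most $\delta$, spacings are uniform on $(0,\delta)$. By scaling,
\[
\vec r_\delta-\cev r_\delta=\sum_{m,n\ge1}\delta^{m+n}c_{m,n}(p,\lambda),
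\]
where $c_{m,n}$ is the expectation of $\operatorname{sgn}(\cev\tau-\vec\tau)$ on $\{\vec A=m,\cev A=n\}$ for spacings uniform on $(0,1)$. It depends on $m+n$ velocities, so its gradient is $O(m+n)$ in the box. Also $c_{1,1}=ab\gamma$, where $\gamma=\E\operatorname{sgn}(U'-vU)$ and $U'$ is an independent copy of $U$. Since $v\ne1$, we have $\gamma\ne0$. Thus, in $C^1$ on the box,
\[
\Phi=2\lambda-1-\delta^2\gamma\, p(1-p)\lambda(1-\lambda)+O(\delta^3).
\]
Fix $\delta$ so small that $\Phi(p,1/3)<0<\Phi(p,2/3)$ and $|\partial_p\Phi|\ge c>0$ throughout the box.

For small $u>0$, put $p_1=1/4+u$ and $p_2=1/4+2u$, and choose $\lambda$ with $\Phi(p_1,\lambda)=0$. Then $|\Phi(p_2,\lambda)|\ge cu$. Let $M\to\infty$ along a sequence for which $(\vec q,\cev q)$ converges at both $p_1$ and $p_2$. In each case the limit $(f,g)$ satisfies $p(1+f)(1+g)\le1$.

At $p_1$ we have $\rho_\delta=0$, so $I(f,g)=0$ by the lemma. Since $\sqrt Z(1+|\rho|)=\max\{f,g\}\le1$,
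\[
k\ge f+g+fg=2\sqrt Z+Z(1-\rho^2)\ge Z(3+2|\rho|-\rho^2)\ge3Z .
\]
The integral in $I$ has the sign of $\rho$, and its modulus exceeds $|\rho|^3/3$ unless $\rho=0$. So $\rho=0$, that is, $f=g$. As $p_1>1/4$, both are less than $1$. Hence $\theta(p_1,\lambda,v)>0$ for large $M$ in the sequence.

At $p_2$, the bounds $k\ge2$ and $f_\delta,g_\delta\le\delta$ give
\[
|I(f_\delta,g_\delta)|\ge(2/3-\delta^2)|\rho_\delta|^3\ge c'u^3
\]
with $c'>0$ independent of $u$. Suppose that $p_2(1+f)(1+g)=1$. Then $1-f$ and $1-g$ are $O(u)$, and hence so are $\rho$, $Z-1$ and $k-3$. It follows that
\[
I(f,g)=(k/3-Z)\rho^3+O(|\rho|^5)=O(u^4).
\]
For small $u$ this contradicts the lemma. So $p_2(1+f)(1+g)<1$, and $\eta(p_2,\lambda,v)>0$ for large $M$ in the sequence. This is \eqref{eq:reentrant}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conserved}]
Let $\cev K$ be the largest level among the first $\cev A$ spacings to the right of the origin, with $\cev K=\infty$ if $\cev\tau=\infty$. Define $\vec K$ by reflection. For the weight $w_t$ we have $f=f_M(t):=\P(\vec K\le t)$ and $g=g_M(t):=\P(\cev K\le t)$. For $t<t'<1$,
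\[
\P(t<\cev K\le t')\le\sum_{n\ge1}(t'^{\,n}-t^n).
\]
So $f_M$ and $g_M$ are locally Lipschitz on $[\delta,1)$, uniformly in $M$. Passing to a subsequence, we may assume that they converge locally uniformly to functions $f(t)$ and $g(t)$.

Fix $t<1$ and $N\geq1$. The event $\{\cev K\le t,\ \cev A>N\}$ has probability at most $t^N$, and similarly on the left. Suppose that $\vec A,\cev A\le N$ and $\max\{\vec K,\cev K\}>\delta$. Then $\vec\tau,\cev\tau$ are in the same order as $\vec K,\cev K$, provided that any two of the $2N$ levels nearest the origin differ by more than $\log(N\max\{v,1/v\})/\log M$. This proviso has probability tending to $1$ as $M\to\infty$. Since $N$ is arbitrary,
\[
\vec r_{w_t}=\vec r_\delta+\P(\vec K<\cev K,\ \delta<\cev K\le t)+o(1)\longrightarrow\vec r_\delta+\int_\delta^tf\,dg .
\]
In the same way $\cev r_{w_t}\to\cev r_\delta+\int_\delta^tg\,df$.

So the limits of $X$ and $Y$ satisfy $d(X-Y)=p(g\,df-f\,dg)=2pZ\,d\rho$. On the other hand, Lemma~\ref{lem:identities} gives
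\[
X-Y=\rho(1-p-pfg)=p\rho\big(k-Z(1-\rho^2)\big).
\]
Comparing the two, we find
\[
k\,d\rho=(1-\rho^2)(3Z\,d\rho+\rho\,dZ).
\]
Multiplying by $\rho^2/(1-\rho^2)$ shows that the locally Lipschitz function $I(f(t),g(t))$ has derivative zero almost everywhere. Hence it is constant. By Proposition~\ref{prop:limit}, $(\vec q,\cev q)$ converges along our subsequence to $(f(1-),g(1-))$.
\end{proof}

\section{Fast left particles and proof of Theorem \ref{thm:reentrant}(ii)}\label{sec:fast}

In this section $\mu$ is atomless and $\E[\ell+\ell^{-1/2}]<\infty$. Rescaling space, we assume $\E\ell=1$. Reflection and a time change exchange $(\lambda,v)$ with $(1-\lambda,1/v)$, so it suffices to treat large $v$. The constants $c,C>0$ depend only on $\mu$ and may change from line to line.

\begin{lemma}\label{lem:vertical}
If $v$ is large enough, there is no $\lambda$ such that $\eta(p,\lambda,v)=0$ for every $p>1/4$.
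\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:reentrant}\textup{(ii)}]
Let $p_n\downarrow1/4$. By \eqref{eq:easy} and Proposition~\ref{prop:continuity}(iii), there are $\lambda_n$ with $\theta(p_n,\lambda_n,v)>0$. By \eqref{eq:necessary}, a subsequence converges to some $\lambda\in(0,1)$. Suppose that $(\mu,v)$ is not reentrant. Then for every $p>1/4$ we have $\eta(p,\lambda_n,v)=0$ for all large $n$. By continuity $\eta(p,\lambda,v)=0$, contrary to the lemma.
\end{proof}

The proof of Lemma~\ref{lem:vertical} takes three propositions. Put $\eps=v^{-1/2}$. For the first two, fix $P\in(0,1]$ and let $v\to\infty$ along a sequence of systems with
\begin{equation}\label{eq:window}
p=\tfrac14+P\eps\qquad\text{and}\qquad\eta=0 .
\end{equation}
Let $\pi_v$ be the law of $\vec\tau$ restricted to $(0,\infty)$, and set
\[
S_v(t)=\P(\vec\tau>t),\qquad G_v(t)=\eps^{-1}\P(\cev\tau>t),\qquad\omega=P\eps+\vec r .
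\]
We use the weights $w(\ell)=e^{-s\ell}$ and write $f(s)$, $g(s)$, $\vec r(s)$ and so on. Thus $f(s)=\E e^{-s\vec\tau}$ and $g(s)=\E e^{-sv\cev\tau}$. The ordinary Laplace transform is written $\wt G(\sigma)=\int_0^\infty e^{-\sigma t}G(t)\,dt$. We use Helly's selection theorem and standard facts on Laplace transforms from \cite[Chapter XIII]{Fel}.

\begin{prop}\label{prop:apriori}
For $v$ large, depending on $P$, we have $\omega\le C\eps$ and
\begin{equation}\label{eq:Gbound}
G_v(t)\le C\big(P+t^{-3/8}+t^{-1/2}\big)\qquad\text{for all }t>0 .
\end{equation}
Moreover, $\pi_v$ converges weakly to an atomless probability law $\pi$ that depends only on $\mu$. It stochastically dominates $\mu$, and $S(t):=\pi((t,\infty))\sim ct^{-1/4}$ as $t\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:window}, $4-(1+\vec q)(1+\cev q)=4P\eps/p\in[8P\eps,16P\eps]$. The left side lies between $2(1-\min\{\vec q,\cev q\})$ and $3(1-\vec q\cev q)$. Hence
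\begin{equation}\label{eq:qclose}
1-\vec q\le8P\eps,\qquad1-\cev q\le8P\eps,\qquad1-\vec q\cev q\ge2P\eps .
\end{equation}
By \eqref{eq:a}, $X(s)=p\vec q+p(\vec r-\vec r(s))$. So $X(s)\ge p\vec q$, and $X(s)=1/4+O(\omega)$ uniformly in $s$.

\emph{Step 1: a lower bound on $S_v$.} From \eqref{eq:Psi} and the relation $X(f+g)=f(1-p-pfg)$ we get
\begin{equation}\label{eq:approx}
(\varphi^{-1}-1)g=(1-g)\Big(\frac{1-g}2+O(\omega)\Big),\qquad(1-f)^2=(1-g)(1+f^2)+O(\omega).
\end{equation}
The quantity $(\varphi^{-1}-1)g$ lies between $b(1-\varphi)$ and $1-\varphi$, and $b\ge p\cev q\ge1/8$. So it is comparable to $s$ for $s\le1$. It follows that, for $C\omega^2\le s\le1$, the quantity $1-g(s)$ is comparable to $s^{1/2}$ and $1-f(s)$ is comparable to $s^{1/4}$. The upper bound $1-f(s)\le Cs^{1/4}$ is trivial for $s\ge1$.

Choose $t_0$ with $\P(\ell>t_0)\ge1/2$, so that $S_v(t_0)\ge1/2$. If $\delta\le\min\{1,t_0\}$, $t\ge t_0$ and $\delta/t\ge C\omega^2$, then
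\begin{align*}
c(\delta/t)^{1/4}\le1-f(\delta/t)&\le S_v(t)+\frac\delta t\,\E\min\{\vec\tau,t\}\\
&\le S_v(t)+C\delta\,(1-f(1/t))\le S_v(t)+C\delta t^{-1/4}.
\end{align*}
Taking $\delta$ to be a small constant, we obtain
\begin{equation}\label{eq:Slower}
S_v(t)\ge c(1+t)^{-1/4}\qquad\text{for }t\le c\omega^{-2}.
\end{equation}

\emph{Step 2: a lower bound on $\Psi$.} Since $\Psi(0)=0$ by \eqref{eq:Psi2},
\[
\Psi(s)=(p+X(s))(\cev q-g(s))-p(1+\cev q)(\vec r-\vec r(s)).
\]
Write $\E_s[\,\cdot\,]$ for $\E[(1-e^{-sv\cev\tau})(\,\cdot\,);\cev\tau<\infty]$, so that $\cev q-g(s)=\E_s[1]$. On the event $\{\vec\tau<\cev\tau\}$, the ratio of $1-e^{-s(\vec\tau+v\cev\tau)}$ to $1-e^{-sv\cev\tau}$ lies in $[1,1+\eps^2]$. By the independence of $\vec\tau$ and $\cev\tau$,
\begin{equation}\label{eq:Psiexp}
\Psi(s)=\E_s\big[p+X(s)-p(1+\cev q)(1-S_v(\cev\tau))\big]-R,\qquad0\le R\le2p\eps^2\,\E_s[1].
\end{equation}
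The expression in brackets is at least $p$ times
\[
(1+\cev q)\big(S_v(\cev\tau)-(1-\vec q)\big)+1-\vec q\cev q\ \ge\ \max\{S_v(\cev\tau),2P\eps\}.
\]
Here we used $S_v\ge1-\vec q$ and \eqref{eq:qclose}. Once $2\eps\le P$, this gives
\begin{equation}\label{eq:Psilower}
\Psi(s)\ge\tfrac18\,\E_s\big[\max\{S_v(\cev\tau),P\eps\}\big].
\end{equation}

\emph{Step 3: the bound on $G_v$.} By \eqref{eq:Psi}, $(1-g)\Psi\le1-\varphi\le s$. Take $s=\eps^2/t$. Then $1-g(s)\ge c\eps G_v(t)$. Keeping only the event $\{t<\cev\tau\le2t\}$ in \eqref{eq:Psilower}, we find
\[
G_v(t)^2-G_v(2t)^2\le2G_v(t)\big(G_v(t)-G_v(2t)\big)\le\frac C{t\max\{S_v(2t),P\eps\}}.
\]
Sum this over $t,2t,4t,\dots$. Use \eqref{eq:Slower} in its range and $P\eps$ beyond it. As $G_v(\infty)\le8P$, the result is
\[
G_v(t)\le C\big(P+t^{-3/8}+t^{-1/2}+\omega/\sqrt{P\eps}\big).
\]
The time $\vec\tau$ is at least the first spacing to the left of the origin. Therefore
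\[
\omega\le P\eps+\eps\,\E G_v(\ell)\le C\eps+C\omega\sqrt{\eps/P}.
\]
For small $\eps$ this gives $\omega\le C\eps$, and then $\omega/\sqrt{P\eps}\le P$. This proves \eqref{eq:Gbound}.

\emph{Step 4: the law $\pi$.} Since $\omega\to0$, for each $s>0$ the pair $(f(s),g(s))$ converges to the unique solution $(f_0,g_0)\in(0,1)^2$ of \eqref{eq:approx} without the error terms. As $s\to0$ we have $1-g_0\sim(2s)^{1/2}$ and $1-f_0\sim(8s)^{1/4}$. The continuity theorem gives the limit $\pi$, and Karamata's Tauberian theorem gives its tail. Finally, $\vec\tau$ is the sum of the first spacing and an independent nonnegative variable. So $\pi$ is a convolution of $\mu$ with a law on $[0,\infty)$.
\end{proof}

A \emph{profile with parameter $B\in\mathbb R$} is a pair $(G,H)$ of nonnegative, nonincreasing, right-continuous functions on $(0,\infty)$ such that $G(t)=O(1+t^{-1/2})$ and
\begin{equation}\label{eq:profile}
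H(t)=S(t)G(t)+\int_0^tG\,d\pi-4B,\qquad\wt G(\sigma)\wt H(\sigma)=\frac2\sigma\quad(\sigma>0).
\end{equation}

\begin{prop}\label{prop:profile}
Along a subsequence, $\eps^{-1}(1/2-b)$ converges to a number $B$. There is a profile $(G,H)$ with parameter $B$ such that $G$ satisfies \eqref{eq:Gbound} and $\int_0^\infty G\,d\pi=4B$.
\end{prop}

\begin{proof}
Along a subsequence, $G_v$ converges to some $G$ at its continuity points. The $G_v$ are monotone and $\pi$ is atomless. Near $0$ we have uniform integrability, by \eqref{eq:Gbound}, the domination of $\mu$ by $\vec\tau$, and $\E\ell^{-1/2}<\infty$. Hence $\int_t^\infty G_v\,d\pi_v\to\int_t^\infty G\,d\pi$ for every $t\ge0$. Define
\[
H_v(t)=\eps^{-1}\P(t<\cev\tau<\vec\tau)=S_v(t)G_v(t)-\int_t^\infty G_v\,d\pi_v-\eps^{-1}\theta .
\]
Since $\theta=O(\eps^2)$, we have $H_v\to H:=SG-\int_t^\infty G\,d\pi$ at the continuity points of $G$. Also $0\le H_v\le G_v$, so the Laplace transforms of $G_v$ and $H_v$ converge.

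Fix $\sigma>0$ and take $s=\sigma\eps^2$. Then $1-g(s)=\eps\sigma\wt G_v(\sigma)=O(\eps)$. Both $p+X(s)$ and $p(1+\cev q)$ equal $1/2+O(\eps)$, so \eqref{eq:Psiexp} gives
\[
\Psi(s)=\tfrac12\,\E_s[S_v(\cev\tau)]+O(\eps^2)=\tfrac12\,\eps\sigma\wt H_v(\sigma)+O(\eps^2).
\]
As $(\varphi^{-1}-1)g\sim s$, equation \eqref{eq:Psi} yields $\wt G\wt H=2/\sigma$ in the limit.

Finally, \eqref{eq:b} with $\eta=0$ reads $b=\cev q/(1+\cev q)-p\vec r$, and $\vec r=\eps\int G_v\,d\pi_v-\vec q(1-\cev q)$. Thus
\[
\frac12-b=p\eps\int G_v\,d\pi_v+(1-\cev q)\Big(\frac1{2(1+\cev q)}-p\vec q\Big)=p\eps\int G_v\,d\pi_v+O(\eps^2).
\]
So $\eps^{-1}(1/2-b)\to\frac14\int G\,d\pi=:B$, and \eqref{eq:profile} follows.
\end{proof}

\begin{prop}\label{prop:comparison}
If $(G_1,H_1)$ and $(G_2,H_2)$ are profiles with parameters $B_1\le B_2$, then $G_1\le G_2$ and $H_1\ge H_2$.
\end{prop}

\begin{proof}
We show that a profile is determined by its parameter, and then construct profiles that are ordered.

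\emph{Uniqueness.} Suppose that $B_1=B_2=B$. The function
\[
Q_i=G_i-H_i=(1-S)G_i-\int_0^tG_i\,d\pi+4B
\]
is nonincreasing and bounded, with $Q_i(0+)=4B$. So $q_i=\sigma\wt Q_i$ is the Laplace transform of a finite signed measure on $[0,\infty)$. Put $R_i=\sigma(\wt G_i+\wt H_i)$. By \eqref{eq:profile}, $R_i^2=8\sigma+q_i^2$. With $\Delta=G_2-G_1$ and $K=Q_2-Q_1$, it follows that
\[
2\sigma\wt\Delta=(R_2-R_1)+(q_2-q_1)=\sigma\wt K\Big(1+\frac{q_1+q_2}{R_1+R_2}\Big).
\]
Each $R_i$ is positive with a completely monotone derivative, because $G_i+H_i$ is nonincreasing. Also $R_i\to\infty$ as $\sigma\to\infty$. So $1/(R_1+R_2)$ is completely monotone and tends to $0$. By Bernstein's theorem it is the transform of a locally finite measure with no atom at $0$. Therefore
\[
2\Delta=K+K*\nu
\]
for a locally finite signed measure $\nu$ on $[0,\infty)$ with $\nu(\{0\})=0$. In particular $\Delta$ is bounded on bounded intervals.

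Suppose that $\Delta\not\equiv0$, and let $t_0\ge0$ be maximal such that $\Delta=0$ on $(0,t_0)$. For $h>0$, the supremum $N_h$ of $|\Delta|$ on $[t_0,t_0+h]$ is positive and finite. Since $K=(1-S)\Delta-\int_0^t\Delta\,d\pi$,
\[
2N_h\le\big(1+\pi([t_0,t_0+h])\big)\big(1+|\nu|([0,h])\big)N_h .
\]
This is false for small $h$. Hence $G_1=G_2$, and so $H_1=H_2$.

\emph{A monotone system.} Fix $B$ and let $v=\eps^{-2}$ be large. At each integer, independently place a left particle of speed $v$ with probability $\beta=1/2-B\eps$, and a blockade otherwise. A left particle and a blockade annihilate when they meet. In addition, each blockade disappears by itself after an independent lifetime with law $\pi$. Let $\tau$ be the first time that $0$ is reached when only the positive sites are occupied. Let $\xi$ be an independent lifetime, and put
\[
G^\eps(t)=\frac1\eps\,\P(\tau>t),\qquad H^\eps(t)=\frac2\eps\,\P(\bullet_0\text{ is a left particle alive at time }t).
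\]

We use the usual coupling for two-type annihilating systems (compare \cite{CRS}). Suppose that two finite systems differ by one extra left particle in the first, or by one extra blockade in the second. An extra left particle that hits a blockade turns it into an extra blockade of the second system. An extra blockade that is hit turns its attacker into an extra left particle of the first system. An extra blockade that expires ends the difference. So at all times, every left particle alive in the second system is alive in the first. Raising $B$ removes left particles and adds blockades, and the events above depend on finitely many sites. Hence $G^\eps$ is nondecreasing in $B$, and $H^\eps$ is nonincreasing in $B$.

By translation invariance, left particles and blockades are destroyed in collisions at the same density. Thus
\[
\frac\eps2H^\eps(t)=\beta-(1-\beta)\,\P(\tau\le t,\ \tau<\xi),
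\]
which can be rewritten as
\begin{equation}\label{eq:toyH}
H^\eps(t)=2(1-\beta)\Big(S(t)G^\eps(t)+\int_0^tG^\eps\,d\pi\Big)-4B .
\end{equation}
Let $g=\E e^{-sv\tau}$ and $h=\E[e^{-sv\tau};\tau<\xi]$. A blockade at site $1$ either expires before the first arrival there, or absorbs that arrival, after which the process renews. So $e^sg=\beta+(1-\beta)(g-h+hg)$, that is,
\begin{equation}\label{eq:toy}
(1-g)\big(\beta-(1-\beta)h\big)=(e^s-1)g .
\end{equation}
The right side is at most $s$, and $\beta-(1-\beta)h\ge(1-\beta)(1-g)-2B\eps$. Hence $1-g=O(\eps+\sqrt s)$, and so $G^\eps(t)=O(1+t^{-1/2})$, uniformly in small $\eps$.

For $s=\sigma\eps^2$, the left side of \eqref{eq:toy} equals $\frac12\eps^2\sigma^2\wt{G^\eps}(\sigma)\wt{H^\eps}(\sigma)$, and the right side is asymptotic to $\sigma\eps^2$. Together with \eqref{eq:toyH}, this shows that every subsequential limit of $(G^\eps,H^\eps)$ is a profile with parameter $B$. Taking a common subsequence for $B_1$ and $B_2$ gives ordered profiles. By uniqueness they are the given ones.
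\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vertical}]
Suppose that such a $\lambda=\lambda_v$ exists along a sequence $v\to\infty$. Fix $P\le1/2$. Apply Proposition~\ref{prop:profile} to $P$ and to $2P$ along a common subsequence. This gives profiles $(G_1,H_1)$ and $(G_2,H_2)$ with parameters $B_1$ and $B_2$. Since $b=(1-\lambda_v)(1-p)\to1/2$, we have $1-\lambda_v\to2/3$, and so $B_2-B_1=2P/3$. Define
\[
\Delta=G_2-G_1,\qquad m(t)=\frac1{S(t)}\int_t^\infty\Delta\,d\pi .
\]
Then $m(0)=4(B_2-B_1)=8P/3$ and $H_1-H_2=S\,(m-\Delta)$. Proposition~\ref{prop:comparison} gives $0\le\Delta\le m$. As $dm=(m-\Delta)\,d\pi/S$, the function $m$ is nondecreasing. Its limit is $\Delta(\infty)$, which is at most $CP$ by \eqref{eq:Gbound}. Thus
\begin{equation}\label{eq:m}
0\le\Delta\le m,\qquad 8P/3\le m\le CP .
\end{equation}
We will show that $m$ must grow by more than this allows.

Put $T=P^{-8/3}$. For $1/T\le\sigma\le1$, the bound \eqref{eq:Gbound} gives $\sigma\wt G_i(\sigma)\le C\sigma^{3/8}$. Hence $\wt G_2/\wt H_1=\sigma\wt G_1\wt G_2/2\le C\sigma^{-1/4}$. From $\wt G_1\wt H_1=\wt G_2\wt H_2$ and $S(t)\le Ct^{-1/4}$ we get
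\[
\wt\Delta(\sigma)=\frac{\wt G_2}{\wt H_1}\,(\wt H_1-\wt H_2)\le C\int_0^\infty e^{-\sigma t}(\sigma t)^{-1/4}(m-\Delta)(t)\,dt .
\]
Let $j(u)=e^{-u}(1+u^{-1/4})$, which is integrable on $(0,\infty)$. Writing $m=(m-\Delta)+\Delta$, we conclude that
\begin{equation}\label{eq:growth}
\frac{8P}3\le\sigma\wt m(\sigma)\le C\sigma\int_0^\infty j(\sigma t)(m-\Delta)(t)\,dt\qquad(1/T\le\sigma\le1).
\end{equation}

Now let $P\to0$. The functions $G_i(Tt)/P$ are monotone, and they are bounded by $C(1+t^{-3/8})$ for $t\ge1/T$. Along a subsequence they converge at the continuity points of their limits. Let $\Delta_*$ be the resulting limit of $\Delta(Tt)/P$. Since $S(Tu)/S(Tt)\to(u/t)^{-1/4}$, the functions $m(Tt)/P$ converge to
\[
m_*(t)=\frac{t^{1/4}}4\int_t^\infty\Delta_*(u)\,u^{-5/4}\,du .
\]
Thus $4t\,m_*'=m_*-\Delta_*$ almost everywhere. By \eqref{eq:m}, $m_*$ is bounded and $m_*\ge\Delta_*$ almost everywhere. Therefore
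\[
\int_0^\infty(m_*-\Delta_*)(t)\,\frac{dt}t<\infty .
\]
On the other hand, take $\sigma=y/T$ in \eqref{eq:growth}. Dominated convergence gives
\[
\frac83\le Cy\int_0^\infty j(yt)(m_*-\Delta_*)(t)\,dt\qquad\text{for every }y\ge1 .
\]
Integrate against $dy/y$ over $[1,\infty)$. The left side diverges. The right side is at most $C\int_0^\infty j(u)\,du\int_0^\infty(m_*-\Delta_*)\,dt/t$, which is finite. This is a contradiction.
\end{proof}

\section{Triple collisions, universal bounds and proofs of Theorems \ref{thm:symmetric} and \ref{thm:bounds}}\label{sec:bounds}

We now allow $\mu$ to have atoms.

\begin{lemma}\label{lem:lipschitz}
Let $\lambda=1/2$ and $v=1$. For every $\mu$ and $0<p<p'<1$,
\[
|\hat r(p')-\hat r(p)|\le\int_p^{p'}\frac{2\,du}{\sqrt{u(1-u)}} .
\]
\end{lemma}

\begin{proof}
Fix $x>0$ and let $E_n=\{\cev A=n,\ x_n=x\}$. Identify $0$ with $x_n$ and run $\bullet_1,\dots,\bullet_n$ on the resulting circle. If these particles form a left word, then $\bullet_1,\dots,\bullet_{n-1}$ annihilate inside $[x_1,x_n]$ before $\bullet_n$ reaches $x_1$. So $\bullet_n$ is the sole survivor on the circle as well. Cyclic shifts of the spacings and velocities preserve their law and the value of $x_n$. Hence each index is equally likely to be the sole survivor, and
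\[
\P(E_n)\le\P(x_n=x)/n .
\]
Let $N$ be the number of blockades among the $n$ particles. It is independent of $x_n$. By the Cauchy--Schwarz inequality,
\[
\Big|\frac d{dp}\P(E_n)\Big|=\frac{|\E[N-np;E_n]|}{p(1-p)}\le\sqrt{\frac{n\,\P(E_n)\,\P(x_n=x)}{p(1-p)}}\le\frac{\P(x_n=x)}{\sqrt{p(1-p)}} .
\]
The events $\{x_n=x\}$ are disjoint in $n$. So $h_p(x):=\P(\cev\tau=x)$ satisfies
\[
|h_{p'}(x)-h_p(x)|\le\int_p^{p'}\frac{du}{\sqrt{u(1-u)}} .
\]
The lemma follows, because $\hat r(p)=\sum_xh_p(x)^2$ and $\sum_x(h_p(x)+h_{p'}(x))\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
By symmetry $\vec q=\cev q$. If this common value is $1$, then \eqref{eq:curve} gives $p(4+\hat r)\le1$. If it is less than $1$, then equality in \eqref{eq:curve} gives $p(4+\hat r)>1$. So $\theta>0$ if and only if $p(4+\hat r(p))>1$.

By Lemma~\ref{lem:lipschitz}, this function of $p$ is locally Lipschitz, and its derivative is at least $4-2\sqrt{p/(1-p)}\ge2$ almost everywhere on $(0,1/2]$. It tends to $0$ as $p\to0$, and it exceeds $1$ for $p>1/4$. So it crosses $1$ exactly once.
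\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
(i) The condition $p>p_*(\lambda)$ says that $p>1/4$ and $a,b<1/2$. It is necessary for fixation by \eqref{eq:necessary}. Suppose that it holds. Since $p+X=1-b-p\vec r$ and $\Psi\ge0$ by \eqref{eq:Psi2}, we have
\[
(1-b-p\vec r)(1+\cev q)\le1 .
\]
By Proposition~\ref{prop:continuity}(ii), $b+p\vec r<1/2$ for large $v$, and then $\cev q<1$. By reflection, $\vec q<1$ for small $v$. Proposition~\ref{prop:continuity}(iii) now gives a $v$ with $\theta>0$.

The condition $p\ge p^*(\lambda)$ says that $p\ge\max\{a,b\}$. It implies fixation for all $v$ by \eqref{eq:easy}. Conversely, suppose that $a>p$. Fixation would give $a=p\vec q+p\vec r<p+\vec r$, which fails for large $v$. The case $b>p$ follows by reflection.

(ii) If $\theta>0$, then $p(4+\hat r)>1$ by Theorem~\ref{thm:criterion}. So we need an upper bound on $\hat r$. Condition on the spacings. The event $\{\vec A=1\}$ has probability $a$, and $\vec A=2$ is impossible. For $n\ge3$, the event $\{\vec A=n\}$ requires that $\bullet_{-n}$ moves right, that $\bullet_{-n+1}$ does not move left, and that $\bullet_{-1}$ does not move right. Its conditional probability is therefore at most $\kappa=a(1-a)(1-b)$. At most one particle starts at $-t$, so
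\[
\P(\vec\tau=t)\le\kappa+(a-\kappa)\mu(\{t\}).
\]
In the same way $\P(\cev\tau=t)\le b$ for every $t$. Therefore
\[
\hat r=\sum_t\P(\vec\tau=t)\,\P(\cev\tau=t)\le\kappa+(a-\kappa)b=ab+a(1-a)(1-b)^2 .
\]
Average this bound with its mirror image. With $y=ab\le(1-p)^2/4$, we get
\[
\hat r\le y+\frac{(p+y)(1-p-2y)}2\le\frac{(1-p)^2}4+\frac{(1-p)(1+p)^3}{16}=:R(p),
\]
since the middle expression is increasing in $y$ on this range. The function $p(4+R(p))$ is increasing on $(0,1/4)$. At $p=0.236$ we have $R(p)<0.2361$, and $0.236\times4.2361<1$. So $\theta=0$ for all $p\le0.236$.
\end{proof}

\end{document}
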